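\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp fluctuation bounds in the Mean Ergodic Theorem for uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the ergodic averages of a nonexpansive linear operator on a Banach space with modulus of uniform convexity $\eta$ have at most $1/\eta(\eps/(C\|x\|))$ fluctuations of size $\eps$, with $C$ an absolute constant. This is of optimal order for moduli of power type and strengthens results of Kohlenbach and Leu\c stean and of Avigad and Rute. If only $\sup_n\|T^n\|\le M$ is assumed, the averages still have finite $q$-variation for an explicit $q$ depending on $\eta$ and $M$. For Hilbert spaces we determine the best exponent: it is $q=\pi/\arcsin(1/M)$, and it is attained.
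\end{abstract}

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$, and Banach spaces are real or complex, of real dimension at least two. For a linear operator $T$ on a Banach space $X$ and $x\in X$, the \emph{Ces\`aro means} of $x$ are
\[
x_n:=A_nx,\qquad A_n:=\frac1n\sum_{i=0}^{n-1}T^i\qquad(n\in\N).
\]
Our starting point is the following form of the Mean Ergodic Theorem.

\begin{theorem}[Birkhoff \cite{Bir}]
If $X$ is uniformly convex and $\|T\|\le1$, then $(x_n)$ converges for every $x\in X$.
\end{theorem}

There is in general no computable rate of convergence, even in Hilbert space \cite{AGT}. One therefore asks for bounds on \emph{metastability} in the sense of Tao \cite{Tao}: given $\eps>0$ and $g:\N\to\N$, one wants to bound some $n$ such that
\begin{equation}\label{meta}
\forall i,j\in[n,n+g(n)]\ \big(\|x_i-x_j\|<\eps\big).
\end{equation}
Such a bound was found for Hilbert spaces by Avigad, Gerhardy and Towsner \cite{AGT}, and for uniformly convex spaces by Kohlenbach and Leu\c stean \cite{KL}.

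Two stronger kinds of information are of interest. The sequence $(x_n)$ \emph{has $k$ $\eps$-fluctuations} if there are $i_1<j_1\le i_2<j_2\le\dots\le i_k<j_k$ with $\|x_{j_s}-x_{i_s}\|\ge\eps$ for all $s$. Its \emph{$q$-variation} is
\[
V_q(x):=\sup_{n_1<n_2<\cdots}\Big(\sum_i\|x_{n_{i+1}}-x_{n_i}\|^q\Big)^{1/q}.
\]
There are at most $(V_q(x)/\eps)^q$ $\eps$-fluctuations. Moreover, put $\tilde g(n):=n+g(n)$. If there are at most $K$ $\eps$-fluctuations, then one of the intervals $[\tilde g^i(1),\tilde g^{i+1}(1)]$, $0\le i\le K$, contains none, so
\begin{equation}\label{iter}
\text{(\ref{meta}) holds for some } n\le\tilde g^K(1).
\end{equation}

Jones, Ostrovskii and Rosenblatt \cite{JOR} proved that $V_2(x)\le25\|x\|$ for nonexpansive operators on Hilbert space. For spaces with a modulus of uniform convexity $c\eps^p$, Avigad and Rute \cite{AR} proved $V_p(x)\le C\|x\|$ provided that the powers of $T$ are bounded both from above and from below. They point out that the lower bound seems essential to their proof. For general nonexpansive $T$ they obtained, building on \cite{KL}, the weaker bound $O(\rho^{p+1}\log\rho)$ on the number of $\eps$-fluctuations, where $\rho=\|x\|/\eps$. Later work treats amenable groups \cite{War}, and invertible power bounded operators and Lamperti contractions on noncommutative $L_p$-spaces \cite{HLX}. For arbitrary power bounded operators, an ultraproduct argument of Avigad and Iovino \cite{AI} shows that uniform bounds on metastability exist. We know of no earlier fluctuation bound in that generality, even in Hilbert space.

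In this paper we first obtain the optimal order $O(\rho^p)$ for all nonexpansive operators, as a case of an inequality valid for every modulus. We then prove variational inequalities for all power bounded operators. Here the exponent has to depend on the power bound, and for Hilbert spaces we compute it exactly.

\section{Main results}

The \emph{modulus of convexity} of $X$ is the nondecreasing function
\[
\delta_X(t):=\inf\Big\{1-\Big\|\frac{u+v}2\Big\|:\ \|u\|,\|v\|\le1,\ \|u-v\|\ge t\Big\},\qquad 0\le t\le2.
\]
A \emph{modulus of uniform convexity} for $X$ is any $\eta:(0,2]\to(0,1]$ with $\eta\le\delta_X$, and $X$ is \emph{uniformly convex} if it has one.

\begin{theorem}\label{thm-ne}
There is an absolute constant $C$ with the following property. Let $X$ have the modulus of uniform convexity $\eta$, let $\|T\|\le1$, $b>0$ and $\|x\|\le b$. Then for all $n_1<n_2<\cdots$,
\begin{equation}\label{main-ne}
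\sum_i\delta_X\Big(\frac{\|x_{n_{i+1}}-x_{n_i}\|}{Cb}\Big)\le1.
\end{equation}
Hence, for $0<\eps\le2b$, the number of $\eps$-fluctuations of $(x_n)$ is at most
\[
K:=\left\lfloor\frac1{\eta(\eps/(Cb))}\right\rfloor,
\]
and for every $g:\N\to\N$ some $n\le\tilde g^K(1)$ satisfies (\ref{meta}).
\end{theorem}

\begin{corollary}\label{cor-p}
If $c\eps^p$ is a modulus of uniform convexity for $X$ and $\|T\|\le1$, then $V_p(x)\le Cc^{-1/p}\|x\|$ for all $x\in X$.
\end{corollary}
\begin{proof}
Use $\delta_X(t)\ge ct^p$ and $b=\|x\|$ in (\ref{main-ne}).
\end{proof}

In particular, every nonexpansive linear operator on $L_p$, $1<p<\infty$, satisfies a variational inequality with exponent $\max\{p,2\}$.

\begin{remark}
For a modulus $c\eps^p$ and $\rho=b/\eps$, the bound of \cite{KL} takes $O(\rho^p)$ iterations of a monotone majorant of $n\mapsto2(mn+g(mn))$, where $m=\lceil16\rho\rceil$. The bound of \cite{AR} takes $O(\rho^{p+1}\log\rho)$ iterations of $\tilde g$, and ours takes $O(\rho^p)$ iterations of $\tilde g$. For $g(n)=O(n)$ this improves the bound $2^{O(\rho^p\log\rho)}$ of \cite{KL} to $2^{O(\rho^p)}$, and for bounded $g$ it gives $O(\rho^p)$ in place of an exponential. We have not optimized $C$, so for very rapidly growing $g$ the smaller constants of \cite{KL} can still give a smaller numerical value.
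\end{remark}

From now on $M\ge1$, and $T$ is called \emph{$M$-power bounded} if $\|T^n\|\le M$ for all $n$. Such an operator is nonexpansive for the norm $\sup_{n\ge0}\|T^nx\|$, but that norm need not be uniformly convex, so a different argument is needed.

\begin{theorem}\label{thm-pb}
Let $X$ have the modulus of uniform convexity $\eta$ and let $T$ be $M$-power bounded. Then for all $x\in X$,
\[
V_q(x)\le144\,Mq\,\|x\|,\qquad\text{where}\quad q:=\frac{10}{\eta(1/(4M))}.
\]
\end{theorem}

Thus (\ref{iter}) holds with $K=\lfloor(144Mqb/\eps)^q\rfloor$ whenever $\|x\|\le b$. This is polynomial in $b/\eps$ and involves a single value of $\eta$. Already for $M=1$ it improves the order of $K$ in Theorem \ref{thm-ne} when $\eta$ decays faster than every power. By Enflo's renorming theorem \cite{Enf}, Theorem \ref{thm-pb} gives a variational inequality for every power bounded operator on a superreflexive space.

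We do not claim that the exponent in Theorem \ref{thm-pb} is optimal. For Hilbert spaces it is of order $M^2$, whereas the best one is the following.

\begin{theorem}\label{thm-H}
For each $M\ge1$ there is a constant $C_M$ such that for every $M$-power bounded operator $T$ on a Hilbert space $X$ and all $x\in X$,
\[
V_q(x)\le C_M\|x\|,\qquad\text{where}\quad q:=\frac{\pi}{\arcsin(1/M)}.
\]
\end{theorem}

For $M=1$ we have $q=2$, which is the inequality of \cite{JOR}. The next proposition shows that the exponents in Corollary \ref{cor-p} and Theorem \ref{thm-H} cannot be lowered, and that superreflexivity is necessary. Lower bounds of type (i) are already in \cite{AR}.

\begin{proposition}\label{prop-opt}
In each of the following cases there are, for every $N\ge2$, an $M$-power bounded operator on an $N$-dimensional space $Y$ and a unit vector $x\in Y$ such that $(x_n)$ has $N$ $\eps$-fluctuations:
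\begin{itemize}
\item[(i)] $Y=\ell_p^N$, $M=1$ and $\eps=\frac12N^{-1/p}$, where $2\le p<\infty$;
\item[(ii)] $Y$ is a Hilbert space, $M\ge1$ is arbitrary and $\eps=c_MN^{-1/q}$, where $q=\pi/\arcsin(1/M)$ and $c_M>0$;
\item[(iii)] $Y$ is a subspace of a given space $X$ that is not superreflexive, and $M$ and $\eps>0$ depend only on $X$.
\end{itemize}
Moreover, in each case there is a $g$ for which no $n\le\tilde g^{N-1}(1)$ satisfies (\ref{meta}).
\end{proposition}

\begin{remark}
For $M$-power bounded operators on Hilbert space, the largest possible number of $\eps$-fluctuations is therefore of exact order $\rho^{\pi/\arcsin(1/M)}$ as $\rho=\|x\|/\eps\to\infty$. Take the orthogonal sum of the examples in (ii) for $N=2^i$, with the $i$th vector scaled by $1/i$. This gives a single $M$-power bounded operator and a vector $x$ with $V_r(x)=\infty$ for all $r<q$. So the inequality of \cite{JOR} fails for every $M>1$.
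\end{remark}

\section{Technical lemmas}

We use two results of Figiel \cite{Fig}; see also \cite[Section 1.e]{LT}. The function $\delta_X(t)/t$ is nondecreasing on $(0,2]$, and there is an absolute constant $L\ge1$ such that
\begin{equation}\label{figiel}
\delta_X(\lambda t)\le L\lambda^2\delta_X(t)\qquad(0\le\lambda\le1,\ 0\le t\le2).
\end{equation}

\begin{lemma}\label{lem-uc}
If $\|u\|,\|v\|\le r\le R$ and $R>0$, then
\[
\Big\|\frac{u+v}2\Big\|\le r-R\,\delta_X\Big(\frac{\|u-v\|}R\Big).
\]
\end{lemma}
\begin{proof}
We may assume $t:=\|u-v\|>0$. The left side is at most $r-r\delta_X(t/r)$, and $r\delta_X(t/r)\ge R\delta_X(t/R)$ by the first result of Figiel.
\end{proof}

By an \emph{interval} we mean $J=[m,n]$ with $m<n$ in $\N$, and we put $D_J:=A_n-A_m$. Intervals are \emph{non-overlapping} if their interiors are disjoint. An interval is \emph{long} if both endpoints are powers of $2$, and \emph{short} if it lies in some $[2^k,2^{k+1}]$. As is usual in this subject (see \cite{JKRW,AR}), we cut each interval at the first and the last power of $2$ it contains, if any. This gives at most one long and at most two short pieces.

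The next lemma refines the pairing of terms used in \cite{Bir} and \cite{KL}. By leaving some terms unpaired, we control all the shifts at once by a single decrement of the norm.

\begin{lemma}\label{lem-pair}
Let $\|T\|\le1$ and $\|x\|\le1$. For integers $0\le l\le k$ put
\[
a_k:=\|x_{2^k}\|,\qquad \omega_{l,k}:=\max_{0\le j\le2^{k-l}}\|T^{j2^l}x_{2^l}-x_{2^l}\|.
\]
Then $\delta_X(\omega_{l,k})\le2(a_l-a_{k+1})$. In particular, $(a_k)$ is nonincreasing.
\end{lemma}
\begin{proof}
Let $S:=T^{2^l}$ and $y:=x_{2^l}$. Grouping terms gives
\begin{equation}\label{group}
x_{N2^l}=\frac1N\sum_{i=0}^{N-1}S^iy\qquad(N\in\N).
\end{equation}
Take $N=2^{k+1-l}$ and $1\le j\le N/2$. Put $r:=\lfloor N/(2j)\rfloor$, so that $2jr\ge N/2$. The first $2jr$ terms of the sum form $jr$ pairs $S^iy+S^{i+j}y$. By Lemma \ref{lem-uc} with $R=1$, each pair has norm at most
\[
\|y+S^jy\|\le2a_l-2\delta_X(\|S^jy-y\|).
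\]
Each remaining term has norm at most $a_l$. Hence $a_{k+1}\le a_l-\frac12\delta_X(\|S^jy-y\|)$.
\end{proof}

For power bounded operators we argue in the dual space, with vectors that behave approximately like the blocks of a basis. Fix $\tau:=2^{-1/2}$, and write $q'$ for the exponent conjugate to $q$.

\begin{definition}
An \emph{$M$-system} of length $N$ in a Banach space consists of commuting operators $P_1,\dots,P_N$ of norm at most $M$, vectors $u_1,\dots,u_N$ and \emph{sizes} $c_1,\dots,c_N\ge0$ such that $\|u_k\|\le c_k$ and
\begin{equation}\label{loc}
\|u_k-P_ju_k\|\le c_k\tau^{k-j}\quad(j\le k),\qquad \|P_ju_k\|\le c_k\tau^{j-k}\quad(j>k).
\end{equation}
\end{definition}

We again get an $M$-system if we increase the sizes, if we multiply $u_k$ and $c_k$ by the same positive number, or if we keep only a subset of the indices and renumber them.

\begin{lemma}\label{lem-red}
Let $2\le q<\infty$, and suppose that every $M$-system in $X^*$ satisfies
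\begin{equation}\label{upper}
\Big\|\sum_ku_k\Big\|\le B\Big(\sum_kc_k^{q'}\Big)^{1/q'}.
\end{equation}
Then $V_q(x)\le8MB\|x\|$ for every $M$-power bounded $T$ on $X$ and all $x\in X$.
\end{lemma}
\begin{proof}
Regard $A_n$ and $D_J$ as polynomials in $T$. Let $|f|$ be the sum of the moduli of the coefficients of a polynomial $f$. Then $|fh|\le|f||h|$ and $\|f(T)\|\le M|f|$. We have $|A_r(T^i-T^j)|\le2|i-j|/r$ and
\[
A_{i+1}-A_i=\frac1{i(i+1)}\sum_{j=0}^{i-1}(T^i-T^j).
\]
So $|A_{i+1}-A_i|\le2/(i+1)$ and $|A_r(A_{i+1}-A_i)|\le1/r$. For $J=[m,n]$ it follows that
\begin{equation}\label{poly}
\begin{gathered}
|D_J|\le2\min\Big\{1,\frac{n-m}m\Big\},\qquad |A_rD_J|\le\frac{n-m}r,\\
|(I-A_r)D_J|\le\frac{2r}m.
\end{gathered}
\end{equation}
The third estimate comes from the second, because $A_r-I=D_{[1,r]}$ for $r>1$.

Let $\mathcal J$ be a finite family of non-overlapping intervals. By duality,
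\[
\Big(\sum_{J\in\mathcal J}\|D_Jx\|^q\Big)^{1/q}\le\|x\|\,\sup\Big\|\sum_{J\in\mathcal J}D_J^*y_J\Big\|,
\]
where the supremum is over $y_J\in X^*$ with $\sum_J\|y_J\|^{q'}\le1$.

Suppose first that $\mathcal J$ consists of long intervals $J_k=[m_k,n_k]$, in increasing order. Then $m_{k+1}\ge n_k\ge2m_k$. Put $P_j:=A_{m_j}^*$ and $u_k:=D_{J_k}^*y_{J_k}$. By (\ref{poly}), $|(I-A_{m_j})D_{J_k}|\le2\cdot2^{j-k}$ for $j\le k$, and $|A_{m_j}D_{J_k}|\le2\cdot2^{k-j}$ for $j>k$. So we have an $M$-system with sizes $2M\|y_{J_k}\|$, and the supremum is at most $2MB$.

Suppose next that $\mathcal J$ consists of short intervals. Let $\mathcal J_k$ be the set of those contained in $[2^{k-1},2^k]$, and put
\[
P_j:=A_{2^{j-1}}^*,\qquad u_k:=\sum_{J\in\mathcal J_k}D_J^*y_J,\qquad \gamma_k:=\Big(\sum_{J\in\mathcal J_k}\|y_J\|^{q'}\Big)^{1/q'}.
\]
By (\ref{poly}), $\sum_{J\in\mathcal J_k}|D_J|\le2$, and $\sum_{J\in\mathcal J_k}|A_{2^{j-1}}D_J|\le2^{k-j}$. For $j\le k$, the numbers $t_J:=|(I-A_{2^{j-1}})D_J|$, $J\in\mathcal J_k$, have sum at most $4$ and maximum at most $2\cdot2^{j-k}$. Hence
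\[
\Big(\sum_Jt_J^q\Big)^{1/q}\le\Big(\sum_Jt_J^2\Big)^{1/2}\le3\tau^{k-j}.
\]
By H\"older's inequality we have an $M$-system with sizes $3M\gamma_k$, and the supremum is at most $3MB$.

A general family splits into one family of long intervals and two families of short ones. Minkowski's inequality gives the constant $(2+3+3)MB$.
\end{proof}

The last lemma is the key to reaching the exact exponent in Theorem \ref{thm-H}. The triangle inequality alone would give $\|W\|\le M\|W-U\|+O(1)$ below, and squaring this produces a cross term that we cannot afford.

\begin{lemma}\label{lem-cut}
Let $(P_j,v_k)$ be an $M$-system of length $N$ in a Hilbert space, with all sizes equal to $1$. Let $1\le l\le N$ and
\[
U=\sum_{k\le l}\alpha_kv_k,\qquad W=\sum_{k\ge l}\alpha_k'v_k,\qquad|\alpha_k|,|\alpha_k'|\le1.
\]
Then $\|W\|^2\le M^2\|W-U\|^2+E_M$, where $E_M$ depends only on $M$.
\end{lemma}
\begin{proof}
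We write $\lesssim$ for an inequality up to a factor depending only on $M$. Put $P_0:=I$ and $P_{N+1}:=0$; then (\ref{loc}) holds for $0\le j\le N+1$. Let $z:=W-U$ and $w_j:=1+|j-l|$. We may assume that $M^2\|z\|^2\le\|W\|^2$.

Consider the errors
\[
e_j:=P_jz-W=-\sum_{k\ge l}\alpha_k'(I-P_j)v_k-\sum_{k\le l}\alpha_kP_jv_k.
\]
Let $d_j(k)$ be the distance from $k$ to the segment with endpoints $j$ and $l$. By (\ref{loc}), a term with index $k$ in either sum has norm at most $2\tau^{d_j(k)}$. Thus
\begin{equation}\label{ej}
\|e_j\|\lesssim w_j.
\end{equation}

For $0\le i\le N$ put $Q_i:=P_i-P_{i+1}$ and
\[
R_i:=2P_i(I-P_i)+2P_{i+1}(I-P_{i+1})+P_i(I-P_{i+1})+P_{i+1}(I-P_i).
\]
With $\phi(t):=3t^2-2t^3$ we have $Q_iR_i=\phi(P_i)-\phi(P_{i+1})$, and therefore
\begin{equation}\label{repro}
\sum_{i=0}^NQ_iR_i=I.
\end{equation}
Each summand of $R_i$ contains a factor $P_i$ or $P_{i+1}$ and a factor $I-P_i$ or $I-P_{i+1}$. So (\ref{loc}) gives $\|R_iv_k\|\lesssim\tau^{|i-k|}$. Since all these operators commute, a term $v$ of $e_j$ with index $k$ satisfies
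\[
\|R_iv\|\lesssim\min\{\tau^{d_j(k)},\tau^{|i-k|}\}\le\tau^{d_j(k)/2}\,\tau^{|i-k|/2}.
\]
Using $w_i\le w_k+|i-k|$ and $w_k\le w_j+d_j(k)$, we obtain
\[
\sum_iw_i\|R_ie_j\|\lesssim\sum_k\tau^{d_j(k)/2}w_k\lesssim w_j^2.
\]
Let $\sigma:=\max_{0\le i\le N}\|Q_i^*W\|/w_i$. By (\ref{repro}),
\begin{equation}\label{cross}
|\langle W,e_j\rangle|\le\sum_i|\langle Q_i^*W,R_ie_j\rangle|\lesssim\sigma w_j^2.
\end{equation}

We now bound $\sigma$. The operators $G_j:=M^2I-P_j^*P_j$ satisfy $0\le G_j\le M^2I$, and
\begin{equation}\label{defect}
0\le\langle G_jz,z\rangle=M^2\|z\|^2-\|W+e_j\|^2\le M^2\|z\|^2-\|W\|^2+2|\langle W,e_j\rangle|.
\end{equation}
By our assumption on $z$ and (\ref{cross}), $\|G_jz\|^2\le M^2\langle G_jz,z\rangle\lesssim\sigma w_j^2$. On the other hand,
\[
P_j^*W=M^2z-G_jz-P_j^*e_j.
\]
Subtract this identity for $j=i+1$ from the one for $j=i$. The term $M^2z$ cancels, and (\ref{ej}) yields $\|Q_i^*W\|\lesssim(\sqrt\sigma+1)w_i$. So $\sigma\lesssim\sqrt\sigma+1$, that is, $\sigma\lesssim1$. The lemma now follows from (\ref{defect}) and (\ref{cross}) with $j=l$.
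\end{proof}

\section{Proof of Theorem \ref{thm-ne}}

We may assume $b=1$. Write $\delta=\delta_X$, and keep the notation of Lemma \ref{lem-pair}. We use a dyadic chaining of Rademacher--Menshov type.

To a long piece $J=[2^l,2^k]$ we give the weight $\mu(J):=\omega_{l,k}$. By (\ref{group}), $\|D_Jx\|\le\mu(J)$. For any non-overlapping family of long pieces, Lemma \ref{lem-pair} gives
\begin{equation}\label{sum-long}
\sum_J\delta(\mu(J))\le2\sum_J\big((a_l-a_k)+(a_k-a_{k+1})\big)\le4.
\end{equation}

For $0\le s\le k$, a \emph{cell of level $s$} in $[2^k,2^{k+1}]$ is one of the $2^s$ intervals
\[
J=[j2^{k-s},(j+1)2^{k-s}],\qquad 2^s\le j<2^{s+1}.
\]
We give it the weight $\mu(J):=2^{-3s/4}\omega_{k-s,k+1}$. With $S=T^{2^{k-s}}$ and $y=x_{2^{k-s}}$, (\ref{group}) shows that
\[
\|D_Jx\|=\frac1{j+1}\Big\|S^jy-\frac1j\sum_{i=0}^{j-1}S^iy\Big\|\le2^{1-s}\omega_{k-s,k+1}=2^{1-s/4}\mu(J).
\]
Summing over all cells, and using (\ref{figiel}) and Lemma \ref{lem-pair}, we get
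\begin{equation}\label{sum-short}
\begin{aligned}
\sum_J\delta(\mu(J))&\le\sum_{s\ge0}\sum_{k\ge s}2^s\cdot L2^{-3s/2}\cdot2(a_{k-s}-a_{k+2})\\
&\le2L\sum_{s\ge0}(s+2)2^{-s/2}\le32L.
\end{aligned}
\end{equation}

A short interval is the union of the maximal cells it contains, and at most two of these have any given level. So each $[n_i,n_{i+1}]$ is a non-overlapping union of at most one long piece and at most four cells of each level. Let $\mu_i\le2$ be the largest weight among these pieces. Then
\[
\|x_{n_{i+1}}-x_{n_i}\|\le\Big(1+4\sum_{s\ge0}2^{1-s/4}\Big)\mu_i\le52\mu_i.
\]
Pieces belonging to different $i$ do not overlap, so $\sum_i\delta(\mu_i)\le36L$ by (\ref{sum-long}) and (\ref{sum-short}). With $C:=312L$, another application of (\ref{figiel}) gives
\[
\sum_i\delta\Big(\frac{\|x_{n_{i+1}}-x_{n_i}\|}C\Big)\le\sum_i\delta\Big(\frac{\mu_i}{6L}\Big)\le\frac1{36L}\sum_i\delta(\mu_i)\le1.
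\]
This is (\ref{main-ne}). If there are $k$ $\eps$-fluctuations, then $k\eta(\eps/C)\le k\delta(\eps/C)\le1$. The last assertion is (\ref{iter}). \qed

\section{Proof of Theorem \ref{thm-pb}}

By Lemma \ref{lem-red} it suffices to prove (\ref{upper}) with $B=18q$. The argument adapts to $M$-systems the ideas behind the $\ell_p$-estimates for bases of Gurari\u\i{} and Gurari\u\i{} \cite{GG} and of James \cite{Jam}.

Put $\eta_0:=\eta(1/(4M))$ and $n:=\lfloor1/\eta_0\rfloor+1$. Since $\delta_X(t)\le t/2$, we have $\eta_0\le1/8$. Let $\Lambda(N)$ be the supremum of $\|\sum_ku_k\|$ over all $M$-systems in $X^*$ of length at most $N$ with all sizes equal to $1$. Clearly $\Lambda(N)\le N$.

\medskip\noindent
{\bf Claim 1:} $\Lambda(N)\le N/2+6\cdot2^n$.

\smallskip\noindent
{\bf Proof of claim:} Take such a system and $x\in X$ with $\|x\|\le1$. Let $E:=\{k:\re u_k(x)\ge1/2\}$. Since $\re\sum_ku_k(x)\le(N+|E|)/2$, it is enough to show that $|E|<12\cdot2^n$.

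Suppose not, and for $1\le i\le2^n$ let $k_i$ be the $12i$-th element of $E$. As $X$ is reflexive, there are $z_i\in X$ with $\|z_i\|\le M$ and $u(z_i)=(P_{k_i-6}u)(x)$ for all $u\in X^*$. From (\ref{loc}) and $\tau^6=1/8$ we get
\[
\re u_{k_l}(z_i)\ge\tfrac38\quad(i\le l),\qquad \re u_{k_l}(z_i)\le\tfrac18\quad(i>l).
\]
So for each $l$ the convex hulls of $\{z_i:i\le l\}$ and $\{z_i:i>l\}$ are at distance at least $1/4$.

For $0\le s\le n$, divide $z_1,\dots,z_{2^n}$ into consecutive blocks of length $2^s$, and let $r_s\le M$ be the largest norm of the average of a block. An average at level $s+1$ is the midpoint of two averages at level $s$ that are at least $1/4$ apart. By Lemma \ref{lem-uc} with $R=M$, $r_{s+1}\le r_s-M\eta_0$. Hence $r_n\le M-nM\eta_0<0$, which is impossible.

\medskip\noindent
{\bf Claim 2:} $\Lambda(NN')\le\Lambda(N)\max\{\Lambda(N'),4\}$.

\smallskip\noindent
{\bf Proof of claim:} Divide the indices into at most $N$ consecutive blocks $\{k:k_i\le k<k_{i+1}\}$ of length at most $N'$. Let $v_i$ be the sum of the $u_k$ in the $i$th block, so $\|v_i\|\le\Lambda(N')$. Summing (\ref{loc}) and using $1/(1-\tau)<4$, we get
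\begin{align*}
\|v_i-P_{k_j}v_i\|&\le4\tau^{k_i-k_j}\le4\tau^{i-j}&&(j\le i),\\
\|P_{k_j}v_i\|&\le4\tau^{k_j-k_{i+1}+1}\le4\tau^{j-i}&&(j>i).
\end{align*}
Thus $(P_{k_j},v_i)$ is an $M$-system with all sizes $\max\{\Lambda(N'),4\}$, and the claim follows.

\medskip
Let $N_0:=2^{n+5}$. Claim 1 gives $\Lambda(N_0)\le3N_0/4$, and then Claim 2 gives $\Lambda(N_0^m)\le(3N_0/4)^m$ for $m\ge0$. Define $\gamma$ by $N_0^{-\gamma}=3/4$. Since $n+5\le1/\eta_0+6\le7/(4\eta_0)$,
\[
\gamma=\frac{\log_2(4/3)}{n+5}\ge\frac{\eta_0}5=\frac2q.
\]
If $N_0^m\le N<N_0^{m+1}$, apply Claim 2 to $N_0^m$ and $\lceil N/N_0^m\rceil$ to obtain
\[
\Lambda(N)\le4N(3/4)^m\le6N^{1-\gamma}\le6N^{1-2/q}.
\]

Finally, consider an $M$-system with $\sum_kc_k^{q'}=1$. For $s\ge1$ the set $E_s:=\{k:2^{-s}<c_k\le2^{1-s}\}$ has at most $2^{sq'}$ elements. As $q'(1-2/q)=1-1/(q-1)$,
\[
\Big\|\sum_ku_k\Big\|\le\sum_{s\ge1}2^{1-s}\cdot6\cdot2^{sq'(1-2/q)}=\frac{12}{2^{1/(q-1)}-1}\le\frac{12(q-1)}{\ln2}\le18q.
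\]
This proves (\ref{upper}) with $B=18q$. \qed

\section{Proof of Theorem \ref{thm-H}}

The case $M=1$ is contained in Corollary \ref{cor-p}, so let $M>1$. After complexifying, we may assume that $X$ is complex. Put
\[
\theta:=\arcsin(1/M)\in(0,\pi/2),\qquad\beta:=\theta/\pi=1/q.
\]
By Lemma \ref{lem-red}, it suffices to bound $\|\sum_ku_k\|$ in terms of $M$ for every $M$-system in a Hilbert space with $c_k>0$ and $\sum_kc_k^{q'}=1$.

We shall apply Lemma \ref{lem-cut} to a left and a right fractional integral of a step function built from the $u_k$. This choice is suggested by the Helson--Szeg\H o theorem \cite{HS} and by Kato's inequalities for fractional powers \cite{Kat}, though neither result is used.

Divide $[0,1]$ into consecutive intervals $I_k$ of lengths $\ell_k:=c_k^{q'}$, so that $c_k=\ell_k^{1-\beta}$. The vectors $v_k:=u_k/c_k$ form an $M$-system with all sizes $1$. Let $f:=u_k/\ell_k=\ell_k^{-\beta}v_k$ on $I_k$, and $f:=0$ outside $[0,1]$. Then $\int f=\sum_ku_k$. Let
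\[
\kappa(t):=\frac{t^{\beta-1}e^{-t}}{\Gamma(\beta)}\quad(t>0),\qquad\kappa(t):=0\quad(t\le0),
\]
and define
\[
U(t):=\int_\R\kappa(t-s)f(s)\,ds,\qquad W(t):=\int_\R\kappa(s-t)f(s)\,ds.
\]

\medskip\noindent
{\bf Claim:} For all $t\in\R$,
\begin{equation}\label{point}
2\re\langle U(t),W(t)\rangle-\cos\theta\,\big(\|U(t)\|^2+\|W(t)\|^2\big)\le\frac{4E_M}{\cos\theta}\,1_{[0,1]}(t).
\end{equation}

\smallskip\noindent
{\bf Proof of claim:} If $t\notin[0,1]$, then $U(t)=0$ or $W(t)=0$, and (\ref{point}) is clear. Let $t\in I_l$. Then $U(t)$ is a combination of the $v_k$ with $k\le l$, and $W(t)$ is a combination of the $v_k$ with $k\ge l$. Since $\kappa$ decreases on $(0,\infty)$, the coefficient of $v_k$ in either combination lies between $0$ and
\[
\ell_k^{-\beta}\int_0^{\ell_k}\kappa(s)\,ds\le\frac1{\Gamma(1+\beta)}\le2.
\]
Lemma \ref{lem-cut}, applied to $\frac12\cos\theta\,U(t)$ and $\frac12W(t)$, gives
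\[
\sin^2\theta\,\|W(t)\|^2\le\|W(t)-\cos\theta\,U(t)\|^2+4E_M.
\]
Expanding the square and dividing by $\cos\theta$ yields (\ref{point}).

\medskip
With the Fourier transform $\hat f(\xi)=\int f(t)e^{-i\xi t}\,dt$ we have $\hat\kappa(\xi)=(1+i\xi)^{-\beta}$. Hence $\hat U=(1+i\xi)^{-\beta}\hat f$ and $\hat W=(1-i\xi)^{-\beta}\hat f$. The functions $f,U,W$ are square integrable. Integrating (\ref{point}) and using Plancherel's theorem, we obtain
\begin{equation}\label{planch}
\frac1\pi\int_\R m(\xi)\|\hat f(\xi)\|^2\,d\xi\le\frac{4E_M}{\cos\theta},
\end{equation}
where
\[
m(\xi):=(1+\xi^2)^{-\beta}\big(\cos(2\beta\arctan\xi)-\cos\theta\big).
\]
Because $|2\beta\arctan\xi|<\beta\pi=\theta$, the continuous function $m$ is strictly positive. Also $m(\xi)\sim2\beta\sin\theta\,|\xi|^{-1-2\beta}$ as $|\xi|\to\infty$, so $1/m$ grows at most polynomially.

Fix a real $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$. By Parseval's identity and the Cauchy--Schwarz inequality,
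\[
\Big\|\sum_ku_k\Big\|=\Big\|\int_\R f\chi\Big\|\le\frac1{2\pi}\Big(\int_\R m\|\hat f\|^2\Big)^{1/2}\Big(\int_\R\frac{|\hat\chi|^2}m\Big)^{1/2}.
\]
The last integral is finite and depends only on $M$. Together with (\ref{planch}), this gives the required bound. \qed

\section{Proof of Proposition \ref{prop-opt}}

We use multipliers with respect to a basis, a standard source of examples (see \cite{BC}). Let $e_1,\dots,e_N$ be a basis of $Y$, and put $\Pi_j(\sum_k\alpha_ke_k):=\sum_{k\ge j}\alpha_ke_k$ for $1\le j\le N+1$. Suppose that $\|\Pi_j\|\le M$ for all $j$ and $\|e_k\|>a$ for all $k$.

For an integer $R\ge2$, define $Te_k:=\lambda_ke_k$, where $\lambda_k:=1-R^{1-2k}$. With $\lambda_0:=0$ we have, for $n\ge1$,
\[
T^n=\sum_{j=1}^N(\lambda_j^n-\lambda_{j-1}^n)\Pi_j.
\]
The coefficients are nonnegative with sum at most $1$, so $T$ is $M$-power bounded. Let $n_j:=R^{2j-2}$. As $R\to\infty$, the product $n_j(1-\lambda_k)$ tends to $0$ if $j\le k$ and to $\infty$ if $j>k$. Hence $A_{n_j}\to\Pi_j$. Put $y:=e_1+\dots+e_N$ and $x:=y/\|y\|$. For large $R$ we get
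\begin{equation}\label{jumps}
\|x_{n_{j+1}}-x_{n_j}\|>a/\|y\|\qquad(1\le j\le N).
\end{equation}

Choose $g$ so that, for $n\le n_N$, $\tilde g(n)=n_{j+1}$ where $j$ is least with $n_j\ge n$. Then $\tilde g^{N-1}(1)=n_N$, and by (\ref{jumps}) no $n\le n_N$ satisfies (\ref{meta}) for $\eps\le a/\|y\|$. It remains to choose the bases.

\medskip
(i) Take the unit vectors of $\ell_p^N$ and $a=1/2$.

\medskip
(ii) We use Babenko's power weights \cite{Bab} and the argument of \cite{HS}. Let $\theta=\arcsin(1/M)$ and $\beta=\theta/\pi$. Put $h(z):=(1-z)^{1-2\beta}$, which is analytic in the unit disc and continuous on its closure. Let $Y$ be the span of $e_k:=z^k$, $1\le k\le N$, with the inner product $\int u\bar v\,|h|$. Integrals here are with respect to normalized arc length on the unit circle.

Since $|\arg h|\le\pi/2-\theta$, we have $\re h\ge|h|\sin\theta$, and so
\[
\big||h|-h\sin\theta\big|\le|h|\cos\theta.
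\]
Let $u$ lie in the span of the $e_k$ with $k<j$, and $v$ in the span of the $e_k$ with $k\ge j$. Then $\int v\bar uh=0$, whence
\[
|\langle v,u\rangle|=\Big|\int v\bar u\,(|h|-h\sin\theta)\Big|\le\cos\theta\,\|u\|\|v\|.
\]
It follows that $\|u+v\|^2\ge\sin^2\theta\,\|v\|^2$, that is, $\|\Pi_j\|\le M$. Further, $\|e_k\|^2=\int|h|\ge|h(0)|=1$, and
\[
\|y\|^2\le\int\min\Big\{N,\frac2{|1-z|}\Big\}^2|1-z|^{1-2\beta}\le C_\beta N^{2\beta}.
\]
Now apply (\ref{jumps}) with $a=1/2$, recalling that $\beta=1/q$.

\medskip
(iii) Some nonreflexive Banach space $Z$ is finitely representable in $X$. By results of Singer \cite{Sin} and Pe\l czy\'nski \cite{Pel}, every nonreflexive Banach space contains a basic sequence that is not boundedly complete. Grouping a divergent series with bounded partial sums into consecutive blocks, we get a basic sequence $(e_k)$ in $Z$ with
\[
\inf_k\|e_k\|>0,\qquad\sup_N\|e_1+\dots+e_N\|<\infty.
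\]
For each $N$, the span of $e_1,\dots,e_N$ is $2$-isomorphic to a subspace $Y$ of $X$. So (\ref{jumps}) applies with $M$, $a$ and a bound on $\|y\|$ that do not depend on $N$. \qed

\medskip\noindent
{\bf Final remark on bases:} The blocks of a basis, together with its tail projections, form an $M$-system whenever these projections have norm at most $M$. So the proof of Theorem \ref{thm-H} also shows that such a basis of a Hilbert space satisfies an upper $\ell_{q'}$-estimate and, by duality, a lower $\ell_q$-estimate, with $q=\pi/\arcsin(1/M)$. In view of example (ii), this is the best exponent in the lower estimate of \cite{GG,Jam} for Hilbert spaces.

\end{document}
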